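\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathbb{C}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\RPA}{\mathrm{RPA}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\kF}{k_{\F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
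\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Proof of the RPA Upper Bound for a Dense Fermi Gas in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Benedikter, Lill, Porta, and Schlein: at high density and in mean-field scaling, the correlation energy of a three-dimensional Fermi gas in the thermodynamic limit is bounded above by the prediction of the random phase approximation. Our trial state is a product over cells of fixed size, each carrying a bounded number of particle--hole pairs, on top of a Fermi sea which is not localized. The main step is the construction of orthonormal wave packets for which the energy per cell is described by a Hamiltonian on a small torus. The high-density limit then involves only finitely many harmonic oscillators. The proof needs no patches, no quasi-bosonic Bogoliubov transformation, and no Gr\"onwall or Duhamel estimates, and the bound holds however the volume and the density tend to infinity.
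\end{abstract}

\tableofcontents

\section{Introduction and Main Result}
\label{sec:intro}

Let $N$ spinless fermions move on the torus $\TTT_L := \RRR^3 / L\ZZZ^3$, at density $\rho := N/L^3$. In the high-density mean-field scaling, their Hamiltonian is
\begin{equation} \label{eq:HN}
	H_N := \sum_{j=1}^N \hbar^2 (-\Delta_{x_j}) + \rho^{-1} \sum_{i<j} V(x_i - x_j) \;, \qquad \hbar := \rho^{-\frac 13} \;,
\end{equation}
acting on $\bigwedge^N L^2(\TTT_L)$. The interaction is specified by a function $\hat V$ on $\RRR^3$, independent of $L$ and $\rho$, through
\begin{equation} \label{eq:V}
	V(x) := \frac{1}{L^3} \sum_{k \in \Lambda_L} \hat V(k) e^{i k \cdot x} \;, \qquad \Lambda_L := \frac{2\pi}{L} \ZZZ^3 \;.
\end{equation}

\begin{assumption} \label{as:V}
The function $\hat V$ is continuous, even, and non-negative, and there is $R \ge 1$ such that $\hat V(k) = 0$ for $|k| \ge R$.
\end{assumption}

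This covers the potentials of~\cite{BLPS26}, which are the periodizations of real functions with Fourier transform $0 \le \hat V \in C_0^\infty(\RRR^3)$.

The simplest approximation to the ground state energy $E_{\GS} := \inf \sigma(H_N)$ comes from filling the Fermi ball with the plane waves $f_k(x) := L^{-3/2} e^{ik \cdot x}$:
\begin{equation} \label{eq:FB}
	B_{\F} := \{ k \in \Lambda_L : |k| \le \kF \} \;, \qquad
	\psi_{\FB} := \bigwedge_{k \in B_{\F}} f_k \;, \qquad
	E_{\FB} := \langle \psi_{\FB}, H_N \psi_{\FB} \rangle \;.
\end{equation}
As in~\cite{BLPS26}, only those pairs $(\rho, L)$ are considered for which $\kF$ can be chosen with $|B_{\F}| = N$. Counting lattice points gives
\begin{equation} \label{eq:kappa}
	\hbar \kF \to \kappa := (6\pi^2)^{\frac 13} \qquad \text{as } N \to \infty \;.
\end{equation}

The energy gained over $E_{\FB}$ by correlating the particles is predicted by the random phase approximation (RPA). It goes back to Macke~\cite{Mac50}, Bohm and Pines~\cite{BP53}, and Gell-Mann and Brueckner~\cite{GB57}, and was formulated as a theory of bosonic particle--hole pairs in~\cite{Saw57,SBFB57}. On a torus of fixed size, the prediction was confirmed to second order in the interaction in~\cite{HPR20}, and to all orders in~\cite{BNPSS20,BNPSS21,BPSS23} and~\cite{CHN23a,CHN23b,CHN24}. In infinite volume, the predicted correction per unit volume is
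\begin{equation} \label{eq:eRPA}
\begin{aligned}
	e_{\RPA} &:= \frac{\hbar \kappa}{(2\pi)^3} \int_{\RRR^3} \frac{|k|}{\pi} \int_0^\infty F\big( Q^{(0)}_k(\mu) \big) \, \di \mu \, \di k \;, \\
	F(x) &:= \log(1+x) - x \;, \qquad
	Q^{(0)}_k(\mu) := \frac{\kappa \hat V(k)}{(2\pi)^2} \big( 1 - \mu \arctan(\mu^{-1}) \big) \;.
\end{aligned}
\end{equation}
Note that $F \le 0$, and that $e_{\RPA}/\hbar$ is a finite constant depending only on $\hat V$.

\begin{theorem}[Main result] \label{thm:main}
Under Assumption~\ref{as:V}, for every $\varepsilon > 0$ there is $K > 0$ such that
\begin{equation} \label{eq:uniform}
	E_{\GS} \le E_{\FB} + (e_{\RPA} + \varepsilon \hbar) L^3 \qquad \text{whenever } L \ge K \text{ and } \rho \ge K \;.
\end{equation}
In particular, $e_{\GS} := \limsup_{L \to \infty} E_{\GS}/L^3$ and $e_{\FB} := \lim_{L \to \infty} E_{\FB}/L^3$, both taken at fixed $\rho$, satisfy
\begin{equation} \label{eq:main}
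	e_{\GS} \le e_{\FB} + e_{\RPA} + o(\hbar) \qquad \text{as } \rho \to \infty \;.
\end{equation}
\end{theorem}

The bound~\eqref{eq:main} is due to Benedikter, Lill, Porta, and Schlein~\cite[Theorem~1.2]{BLPS26}. (They write $e_{\GS}$ as a limit; with the upper limit its existence plays no role. The limit $e_{\FB}$ is one of Riemann sums.) The purpose of this paper is to simplify the proof. The uniform version~\eqref{eq:uniform} and the weaker regularity assumption come at no extra cost. On the other hand, the proof in~\cite{BLPS26} also provides a logarithmic rate for the error, whereas ours gives no rate.

\medskip

The trial state of~\cite{BLPS26} is generated by a quasi-bosonic Bogoliubov transformation acting in the whole volume. It has of order $L^3$ excitations, so error estimates involving higher powers of their number are not extensive. To obtain extensive ones, that paper uses smoothed patches, derivative bounds on the Bogoliubov kernel, Gr\"onwall estimates for localized number operators, and an iterated Duhamel expansion. We avoid all of these by taking a product over cells of a fixed side length $\ell$, with at most $n$ particle--hole pairs in each cell. The particles themselves cannot be confined to the cells, as they are in the box method for dilute gases (see, e.\,g., \cite[Sect.~4.1]{LS24}), because the walls would cost an energy of order $\rho^{2/3}/\ell \gg \hbar$ per unit volume. We therefore localize only the excitations.

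The closest construction in the literature is that of Chen, Ma, and Zhao~\cite{CMZ26}, whose recent preprint treats the Gell-Mann--Brueckner formula for Coulomb jellium in the thermodynamic limit; see also~\cite{Nak26} for its leading term. Their theorem concerns a different Hamiltonian. As outlined in~\cite[Sect.~1.1]{CMZ26}, their upper bound lifts a truncated bosonic squeezed state to the fermionic Fock space and embeds many copies of it by a discrete Fourier transform, with auxiliary scales that depend on the density. This general architecture, like the grouping of pairs by their energy, is thus not new here. Our contribution is the embedding of Lemma~\ref{lem:packets}. Under it, the particle--hole matrix elements of $e^{ik \cdot x}$ depend only on the momentum transfer, exactly. As a result, the passage to infinite volume requires nothing of the cell state except two symmetries and a bound on its number of pairs (Proposition~\ref{prop:reduction}). We can then keep $\ell$ and $n$ fixed as $\rho \to \infty$, and no bosonization error has to be tracked in terms of either.

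Several other ingredients are classical. Averaging over shifted tilings is the sliding method of~\cite{CLY88}, and the completion of a contraction to an isometry is the dilation of~\cite{Hal50}. Products of correlated states on orthogonal subspaces are the group functions of quantum chemistry~\cite{McW59}. The substitution of pair operators for bosons goes back to~\cite{Usu60}, and Lemma~\ref{lem:moments} is a quantum central limit theorem in the spirit of~\cite{GW78}. The commutator estimate, the parity argument, and the evaluation of the bosonic energy follow~\cite{BNPSS20,CHN23a}. We prove what we need of all of these.

\medskip

The sections follow the order of the argument. Section~\ref{sec:trial} defines the trial state, and Section~\ref{sec:reduction} bounds its energy by that of a single cell. Section~\ref{sec:bosonization} takes the high-density limit in the cell. In Section~\ref{sec:proofmain} we let the cell grow and obtain Theorem~\ref{thm:main}, using an elementary lattice point count from Appendix~\ref{sec:counting}.

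\paragraph{Notation.}
A parameter $\delta \in (0, \frac{1}{10})$ is kept fixed until Section~\ref{sec:proofmain}, and all statements are for $L$ and $\rho$ large enough depending on $\delta$. In particular, $\kF \ge \delta^{-1}$. Constants $C$, and those implicit in $\cO(\cdot)$, depend only on $\hat V$ and $R$ unless a subscript indicates otherwise. For a function $u$ on the torus, $\hat u(k) := \int_{\TTT_L} u(x) e^{-ik \cdot x} \di x$. We write $P$ for the projection onto the span of $(f_k)_{k \in B_{\F}}$, and $a^*$, $a$ for the fermionic creation and annihilation operators. The second quantization of a one-particle operator $X$ is $\di\Gamma(X)$. For an operator $O$ and a unit vector $\psi$, we set $|O|^2 := O^* O$ and
\[
	\Var_\psi(O) := \| O\psi \|^2 - |\langle \psi, O \psi \rangle|^2 = \min_{c \in \CCC} \| (O - c) \psi \|^2 \;.
\]

\section{Trial State Construction}
\label{sec:trial}

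\subsection{Excitations in a Single Cell}

We tile $\TTT_L$ by $m^3$ cells of side length $\ell$, centered at the points of $Z$, where
\begin{equation} \label{eq:cells}
	m := \lfloor \delta^2 L \rfloor \;, \qquad \ell := L/m \;, \qquad Z := \ell \ZZZ^3 / L \ZZZ^3 \;.
\end{equation}
Then $\ell \ge \delta^{-2}$, and $\ell \to \delta^{-2}$ as $L \to \infty$. The lattice $\Lambda_\ell = \frac{2\pi}{\ell} \ZZZ^3$ is contained in $\Lambda_L$, and $e^{ip \cdot z} = 1$ for $p \in \Lambda_\ell$ and $z \in Z$. We call $p + [-\frac{\pi}{\ell}, \frac{\pi}{\ell})^3$ the \emph{cube of} $p \in \Lambda_\ell$. It lies within distance $\delta$ of $p$ and contains exactly $m^3$ points of $\Lambda_L$.

The particles and holes of a cell are labeled by the momenta in the two shells
\begin{equation} \label{eq:shells}
	A_\pm := \{ p \in \Lambda_\ell : \delta < \pm (|p| - \kF) \le R \} \;, \qquad A := A_+ \cup A_- \;.
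\end{equation}
Comparing volumes gives $|A| \le C \kF^2 \ell^3$. Let $(e_p)_{p \in A}$ be the standard basis of $\CCC^A$, and $a_p := a(e_p)$. The Hilbert space of a cell and its Fermi sea are
\begin{equation}
	\cH := \textstyle\bigwedge^{|A_-|} \CCC^A \;, \qquad \Omega := \bigwedge_{h \in A_-} e_h \;.
\end{equation}
We set $\nu_p := a_p^* a_p$ for $p \in A_+$ and $\nu_h := a_h a_h^*$ for $h \in A_-$. On $\cH$, the number of pairs and the total momentum are
\begin{equation}
	\cN := \sum_{p \in A_+} \nu_p = \sum_{h \in A_-} \nu_h \;, \qquad \cP := \sum_{p \in A} p \, a_p^* a_p \;.
\end{equation}
Both vanish on $\Omega$. For $q \in \Lambda_\ell$, the operator
\begin{equation} \label{eq:B}
	B^*(q) := \sum_{\substack{p \in A_+,\, h \in A_- \\ p - h = q}} a_p^* a_h
\end{equation}
raises $\cN$ by $1$ and $\cP$ by $q$. Its adjoint is denoted by $B(q)$. We call a unit vector $\xi \in \cH$ \emph{$n$-admissible} if $\cP \xi = 0$ and $\xi$ is a sum of eigenvectors of $\cN$ whose eigenvalues are even and at most $n$.

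We will use the following standard bound twice. If $D = D_+ \oplus D_-$ is block diagonal on $\CCC^{A_+} \oplus \CCC^{A_-}$, then $\di\Gamma(D)$ commutes with $\cN$, and
\begin{equation} \label{eq:dGamma}
	\big\| \big( \di\Gamma(D) - \langle \Omega, \di\Gamma(D) \Omega \rangle \big) \xi \big\| \le 2 \| D \| \, \| \cN \xi \| \qquad \forall \xi \in \cH \;.
\end{equation}
Indeed, the operator on the left equals $\sum_{p,p' \in A_+} D_{pp'} a_p^* a_{p'} - \sum_{h,h' \in A_-} D_{hh'} a_{h'} a_h^*$. These are one-body operators for the particles and for the holes, respectively, so each has norm at most $j \|D\|$ on the states with $j$ pairs.

\subsection{Orthonormal Wave Packets}

We now place a copy of $\CCC^A$ in every cell. Plane waves cut off sharply to the cells are orthonormal, but their Fourier transforms spill across the Fermi sphere. Smoothing the cutoff prevents this and destroys orthonormality. We restore it by adding small components which are too far from the Fermi sphere to be scattered across it.

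\begin{lemma}[Wave packets] \label{lem:packets}
There is an orthonormal family $(\phi_{p,z})_{p \in A, z \in Z}$ of trigonometric polynomials on $\TTT_L$, with $\phi_{p,z} = \phi_{p,0}(\,\cdot - z)$, such that the following hold.
\begin{enumerate}
\item[(a)] $P \phi_{p,z} = 0$ for $p \in A_+$, and $P \phi_{h,z} = \phi_{h,z}$ for $h \in A_-$.
\item[(b)] For a constant $C_0 > 0$ depending only on $R$,
\begin{equation} \label{eq:kinetic}
	\big| \langle \phi_{p,z}, (-\Delta - \kF^2) \phi_{p,z} \rangle \big| \le 2 \kF \big( \big| |p| - \kF \big| + C_0 \delta \big) \;.
\end{equation}
\item[(c)] If $k \in \Lambda_L$, $|k| \le R$, and $p, p' \in A$ lie on opposite sides of the Fermi sphere, then
\begin{equation} \label{eq:transfer}
	\langle \phi_{p,0}, e^{ik \cdot x} \phi_{p',0} \rangle = g(p - p' - k) \;.
\end{equation}
Here $g : \Lambda_L \to \RRR$ is an even function with
\begin{equation} \label{eq:g}
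	g(k) = 0 \quad \text{for } |k| > 2\delta \;, \qquad 1 - C\delta \le \frac{1}{m^3} \sum_{k \in \Lambda_L} g(k)^2 \le 1 \;.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Averaging over tilings:}
Fix an even Schwartz function $\eta \ge 0$ on $\RRR^3$ with $\int \eta = 1$ and Fourier transform supported in the unit ball. (Take the normalized square of the Fourier transform of a real, even bump function supported in $|k| \le \frac 12$.) Let $\chi$ be $\ell^{-3/2}$ times the indicator function of the cell $[-\frac \ell2, \frac \ell2]^3 \subset \TTT_L$, and set
\begin{equation}
	w(x) := \int_{\RRR^3} \eta(y) \chi(x - y/\delta) \, \di y \;, \qquad u_{p,z}(x) := w(x - z) e^{ip \cdot x} \;.
\end{equation}
The function $w$ is real and even, and $\hat w(k) = 0$ for $|k| > \delta$. So $\hat u_{p,z}$ is supported within distance $\delta$ of $p$. From $\langle \chi, \chi(\,\cdot - y) \rangle \ge 1 - \sqrt 3 |y|/\ell$ and $\ell \ge \delta^{-2}$ we get $\langle \chi, w \rangle \ge 1 - C\delta$. H\"older's inequality, and Minkowski's inequality for the upper bounds, now give
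\begin{equation} \label{eq:wnorms}
	1 - C\delta \le \| w \|_2^2 \le 1 \;, \qquad 1 - C\delta \le \ell^3 \| w \|_4^4 \le 1 \;.
\end{equation}
For each fixed $y$, the functions $\chi(x - z - y/\delta) e^{ip \cdot x}$ with $p \in \Lambda_\ell$ and $z \in Z$ are orthonormal. Hence the two linear maps
\[
	U_\pm : \CCC^{A_\pm \times Z} \to L^2(\TTT_L) \;, \qquad U_\pm e_{p,z} := u_{p,z} \;,
\]
are averages of isometries, and $\| U_\pm \| \le 1$.

\medskip

\noindent \underline{Completion to an isometry:}
Let $\tilde A_\pm := \{ p \in \Lambda_\ell : 2R < \pm(|p| - \kF) \le 4R \}$. The cubes of $\tilde A_\pm$ cover a shell of width $2R - 2\delta$, while those of $A_\pm$ lie in a shell of width $R + \delta$. For large $\kF$ there is therefore an injection $p \mapsto \tilde p$ from $A_\pm$ to $\tilde A_\pm$. Define
\[
	S_\pm e_{p,z} := m^{-\frac 32} \sum_{k \in \Lambda_L \cap \text{cube of } \tilde p} e^{-ik \cdot z} f_k \;.
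\]
By unitarity of the discrete Fourier transform, $S_\pm$ is an isometry. The momenta occurring in the ranges of $U_\pm$ and $S_\pm$ satisfy
\begin{equation} \label{eq:supports}
	0 < \pm(|k| - \kF) \le R + \delta \qquad \text{and} \qquad R + \delta < \pm(|k| - \kF) \le 5R \;,
\end{equation}
respectively. Thus $S_\pm^* U_\pm = 0$, and
\begin{equation} \label{eq:J}
	J_\pm := U_\pm + S_\pm (1 - U_\pm^* U_\pm)^{\frac 12}
\end{equation}
satisfies $J_\pm^* J_\pm = 1$. Set $\phi_{p,z} := J_\pm e_{p,z}$ for $p \in A_\pm$. Then~\eqref{eq:supports} gives (a), and consequently the whole family is orthonormal. Both $U_\pm$ and $S_\pm$ turn shifts of the index $z$ into translations on $\TTT_L$. So $U_\pm^* U_\pm$ commutes with these shifts, and $\phi_{p,z} = \phi_{p,0}(\,\cdot - z)$.

\medskip

\noindent \underline{Matrix elements:}
We have $\phi_{p,z} = u_{p,z} + r_{p,z}$, where $r_{p,z}$ is in the range of $S_\pm$ and $\| r_{p,z} \|_2^2 = 1 - \| w \|_2^2 \le C\delta$. The two summands have disjoint Fourier supports, on which $\big| |k|^2 - \kF^2 \big| \le 2\kF \big| |k| - \kF \big| + 25R^2$. The left side of~\eqref{eq:kinetic} is therefore at most
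\[
	2\kF \big( \big| |p| - \kF \big| + \delta \big) + 10 R \kF \| r_{p,z} \|_2^2 + 25 R^2 \;,
\]
which gives (b) since $\kF \ge \delta^{-1}$. By~\eqref{eq:supports}, a momentum $|k| \le R$ cannot move any part of $r_{p,z}$ across the Fermi sphere. So the left side of~\eqref{eq:transfer} equals $\langle u_{p,0}, e^{ik \cdot x} u_{p',0} \rangle$, and~\eqref{eq:transfer} holds with $g := \widehat{w^2}$. This function is real, even, and supported in $|k| \le 2\delta$. Finally, $\sum_k g(k)^2 = L^3 \| w \|_4^4$ by Parseval's identity, so~\eqref{eq:wnorms} implies~\eqref{eq:g}.
\end{proof}

\subsection{Product over Cells}

Let $\fh_z$ be the span of $(\phi_{p,z})_{p \in A}$, and let $\fh_\infty$ be the orthogonal complement of all these spaces. By Lemma~\ref{lem:packets}(a), every summand of
\begin{equation} \label{eq:decomposition}
	L^2(\TTT_L) = \fh_\infty \oplus \bigoplus_{z \in Z} \fh_z
\end{equation}
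is invariant under $P$. The fermionic Fock space over $L^2(\TTT_L)$ is the tensor product of the Fock spaces over the summands, and a number-conserving operator built from one summand acts on the corresponding factor only.

Given an $n$-admissible $\xi \in \cH$, let $\xi_z$ be its copy under the identification $e_p \mapsto \phi_{p,z}$ of $\CCC^A$ with $\fh_z$. Let $\psi_\infty$ be the Slater determinant of an orthonormal basis of $P\fh_\infty$, a space of dimension $N - m^3 |A_-|$. We take as trial state the normalized $N$-particle vector
\begin{equation} \label{eq:trialstate}
	\psi_\xi := \psi_\infty \otimes \bigotimes_{z \in Z} \xi_z \;.
\end{equation}
For $\xi = \Omega$ this is the Slater determinant of the range of $P$, that is, $\psi_{\FB}$ up to a phase.

Define the one-particle density matrix $\gamma$ of $\psi_\xi$ by $\langle \zeta, \gamma \zeta' \rangle := \langle \psi_\xi, a^*(\zeta') a(\zeta) \psi_\xi \rangle$. It is block diagonal with respect to~\eqref{eq:decomposition}, because every factor in~\eqref{eq:trialstate} has a definite particle number. Moreover, $\cP \xi = 0$ implies $\langle \xi, a_p^* a_{p'} \xi \rangle = 0$ for $p \ne p'$. Therefore
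\begin{equation} \label{eq:gamma}
	\gamma - P = \sum_{z \in Z} \sum_{\pm} \sum_{p \in A_\pm} \pm \langle \xi, \nu_p \xi \rangle \, | \phi_{p,z} \rangle \langle \phi_{p,z} | \;, \qquad \tr |\gamma - P| \le 2 n m^3 \;.
\end{equation}

\section{Reduction to the Cell Hamiltonian}
\label{sec:reduction}

For $p \in A$, let $\lambda(p)$ be the number $\big| |p| - \kF \big| + C_0 \delta$ from~\eqref{eq:kinetic}, rounded up to a multiple of $\delta$. The potential seen by a cell is
\begin{equation} \label{eq:W}
	W(q) := \frac{1}{m^3} \sum_{k \in \Lambda_L} \hat V(k) g(q - k)^2 \;, \qquad q \in \Lambda_\ell \;.
\end{equation}
It is even and non-negative. By~\eqref{eq:g}, it vanishes for $|q| > 2R$ and satisfies
\begin{equation} \label{eq:WV}
	|W(q) - \hat V(q)| \le C\delta + \sup_{|k - k'| \le 2\delta} |\hat V(k) - \hat V(k')| \;.
\end{equation}
We define the \emph{cell Hamiltonian} on $\cH$ as
\begin{equation} \label{eq:Hcell}
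\begin{aligned}
	\HHH &:= \HHH_0 + \frac{\hbar}{4 \kF \ell^3} \sum_{q \in \Lambda_\ell} W(q) \Big( \big| B^*(q) + B(-q) \big|^2 - \| B^*(q) \Omega \|^2 \Big) \;, \\
	\HHH_0 &:= \sum_{p \in A} \lambda(p) \nu_p \;.
\end{aligned}
\end{equation}

\begin{proposition}[Energy per cell] \label{prop:reduction}
For every $n \in \NNN$ and every $n$-admissible $\xi \in \cH$,
\begin{equation} \label{eq:reduction}
	E_{\GS} - E_{\FB} \le m^3 \Big( 2 \hbar^2 \kF \langle \xi, \HHH \xi \rangle + C n^2 \rho^{-1} \Big) \;.
\end{equation}
\end{proposition}

The proof is given in Subsection~\ref{subsec:proofreduction}. It uses no spatial decay of the wave packets, since all terms that couple different cells can be summed exactly, as we show first.

\subsection{One-Body Operators in Product States}

\begin{lemma}[Variance identity] \label{lem:variance}
Let $\Pi_z$ be the projection onto $\fh_z$, for $z \in Z \cup \{\infty\}$. Given a bounded operator $X$ on $L^2(\TTT_L)$, set $X_{zz'} := \Pi_z X \Pi_{z'}$ and $Y := X - \sum_z X_{zz}$. Then $\psi = \psi_\xi$ satisfies
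\begin{equation} \label{eq:variance}
	\| \di\Gamma(X) \psi \|^2 = |\tr (X \gamma)|^2 + \tr \big( Y^* (1 - \gamma) Y \gamma \big) + \sum_{z \in Z \cup \{\infty\}} \Var_\psi \big( \di\Gamma(X_{zz}) \big) \;.
\end{equation}
\end{lemma}

\begin{proof}
For $z \ne z'$, the operator $\di\Gamma(X_{zz'})$ moves a particle from $\fh_{z'}$ to $\fh_z$. Since $\psi$ has a definite particle number in each summand, the vectors $\di\Gamma(X_{zz'}) \psi$ with $z \ne z'$ are orthogonal to each other and to $\sum_z \di\Gamma(X_{zz}) \psi$.

The operators $\di\Gamma(X_{zz})$ act on different factors of a product state, so their variances add. The expectation of their sum is $\tr(X\gamma)$. Hence $\| \sum_z \di\Gamma(X_{zz}) \psi \|^2$ is the sum of the first and the third term in~\eqref{eq:variance}.

For $z \ne z'$, write the finite-rank operator $X_{zz'}$ as $\sum_i | \zeta_i \rangle \langle \zeta_i' |$ with $\zeta_i \in \fh_z$ and $\zeta_i' \in \fh_{z'}$. The product structure gives
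\[
\begin{aligned}
	\| \di\Gamma(X_{zz'}) \psi \|^2
	&= \sum_{i,j} \langle \psi, a(\zeta_j) a^*(\zeta_i) \psi \rangle \, \langle \psi, a^*(\zeta_j') a(\zeta_i') \psi \rangle \\
	&= \sum_{i,j} \langle \zeta_j, (1 - \gamma) \zeta_i \rangle \langle \zeta_i', \gamma \zeta_j' \rangle
	= \tr \big( (X_{zz'})^* (1 - \gamma) X_{zz'} \gamma \big) \;.
\end{aligned}
\]
As $\gamma$ is block diagonal, summing over $z \ne z'$ yields the second term in~\eqref{eq:variance}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}
\label{subsec:proofreduction}

\begin{proof}
By~\eqref{eq:V}, we have $\sum_{i<j} V(x_i - x_j) = \frac{1}{2L^3} \sum_k \hat V(k) \big( |\di\Gamma(e^{ik \cdot x})|^2 - N \big)$. The variational principle and $\tr(\gamma - P) = 0$ thus give
\begin{equation} \label{eq:difference}
	E_{\GS} - E_{\FB} \le \hbar^2 \tr \big( (-\Delta - \kF^2)(\gamma - P) \big) + \frac{1}{2\rho L^3} \sum_{k \in \Lambda_L} \hat V(k) I_k \;,
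\end{equation}
where $I_k := \| \di\Gamma(e^{ik \cdot x}) \psi_\xi \|^2 - \| \di\Gamma(e^{ik \cdot x}) \psi_\Omega \|^2$. By~\eqref{eq:gamma} and~\eqref{eq:kinetic}, the kinetic term is at most $2 \hbar^2 \kF m^3 \langle \xi, \HHH_0 \xi \rangle$. To bound $I_k$ for $|k| \le R$, we apply Lemma~\ref{lem:variance} with $X = e^{ik \cdot x}$ to both $\psi_\xi$ and $\psi_\Omega$, and compare the three terms.

\medskip

\noindent \underline{First term:}
For $k = 0$ it equals $N^2$ in both states. For $k \ne 0$ we have $\tr(XP) = 0$. By~\eqref{eq:gamma}, $\tr(X\gamma) = \tr(X(\gamma - P))$ then has modulus at most $2nm^3$. It also contains the factor $\sum_{z \in Z} e^{ik \cdot z}$, so it vanishes unless $k \in \Lambda_\ell$.

\medskip

\noindent \underline{Second term:}
Since $\| Y \| \le 2$ and $0 \le \gamma \le 1$, replacing $\gamma$ by $P$ changes this term by at most $8 \tr |\gamma - P| \le 16 n m^3$.

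\medskip

\noindent \underline{Third term:}
The contribution of $z = \infty$ is the same in both states. For $z \in Z$, the matrix of $X_{zz}$ in the basis $(\phi_{p,z})_{p \in A}$ is $e^{ik \cdot z}$ times that of $X_{00}$, so all $m^3$ cells contribute equally. By~\eqref{eq:transfer}, as an operator on $\cH$,
\begin{equation} \label{eq:X00}
	\di\Gamma(X_{00}) = \sum_{q \in \Lambda_\ell} g(q - k) \big( B^*(q) + B(-q) \big) + \di\Gamma(D) \;,
\end{equation}
where $D$ is the block diagonal part of $X_{00}$, so $\| D \| \le 1$. The vector $(B^*(q) + B(-q)) \xi$ has momentum $q$ and contains only odd numbers of pairs. These vectors are therefore orthogonal to each other, to $\xi$, and to $\di\Gamma(D) \xi$. It follows that
\[
	\Var_\xi \big( \di\Gamma(X_{00}) \big) = \sum_{q \in \Lambda_\ell} g(q - k)^2 \big\| \big( B^*(q) + B(-q) \big) \xi \big\|^2 + \Var_\xi \big( \di\Gamma(D) \big) \;.
\]
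By~\eqref{eq:dGamma}, the last variance is at most $4n^2$, and it vanishes for $\xi = \Omega$.

\medskip

Altogether, using $B(-q)\Omega = 0$,
\[
\begin{aligned}
	I_k &\le m^3 \sum_{q \in \Lambda_\ell} g(q - k)^2 \Big( \big\| \big( B^*(q) + B(-q) \big) \xi \big\|^2 - \| B^*(q) \Omega \|^2 \Big) \\
	&\quad + 20 n^2 m^3 + 4 n^2 m^6 \, \mathbf{1}(k \in \Lambda_\ell) \;.
\end{aligned}
\]
We insert this into~\eqref{eq:difference}. By~\eqref{eq:W}, $L = m\ell$, and $\rho^{-1} = \hbar^3$, the sum over $q$ contributes exactly $2\hbar^2 \kF m^3 \langle \xi, (\HHH - \HHH_0) \xi \rangle$. The other two terms contribute
\[
	\frac{n^2 m^3}{\rho} \bigg( \frac{10}{L^3} \sum_{k \in \Lambda_L} \hat V(k) + \frac{2}{\ell^3} \sum_{k \in \Lambda_\ell} \hat V(k) \bigg) \le C \, \frac{n^2 m^3}{\rho} \;. \qedhere
\]
\end{proof}

\section{Bosonization of the Cell Hamiltonian}
\label{sec:bosonization}

We sort the pairs in~\eqref{eq:B} by their energy. A \emph{label} $\alpha = (q, \lambda)$ consists of $q \in \Lambda_\ell$ with $0 < |q| \le 2R$ and a multiple $\lambda$ of $\delta$ with $0 < \lambda \le 2R + 2(C_0 + 1)\delta$. For every label, let
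\begin{equation} \label{eq:b}
	b^*_{q,\lambda} := \frac{1}{\kF \ell^{3/2}} \sum_{\substack{p \in A_+,\, h \in A_- \\ p - h = q,\; \lambda(p) + \lambda(h) = \lambda}} a_p^* a_h \;, \qquad v_{q,\lambda} := \| b^*_{q,\lambda} \Omega \| \;.
\end{equation}
The operators $b_\alpha^*$ commute with each other, and the vectors $b_\alpha^* \Omega$ are orthogonal. The sum in~\eqref{eq:b} has $\kF^2 \ell^3 v_{q,\lambda}^2 \le |A|$ terms, so $v_{q,\lambda} \le C$. Reflection symmetry gives $v_{-q,\lambda} = v_{q,\lambda}$. Since $B^*(0) = 0$, we have the exact identities
\begin{equation} \label{eq:Hb}
\begin{aligned}
	&[\HHH_0, b^*_{q,\lambda}] = \lambda b^*_{q,\lambda} \;, \\
	&\HHH = \HHH_0 + \frac{\hbar \kF}{4} \sum_q W(q) \bigg( \Big| \sum_\lambda (b^*_{q,\lambda} + b_{-q,\lambda}) \Big|^2 - \sum_\lambda v_{q,\lambda}^2 \bigg) \;.
\end{aligned}
\end{equation}

Now consider any sequence of systems with $L, \rho \to \infty$. We identify the labels belonging to different $\ell$ through the integer vectors $\ell q / 2\pi$. Since $\ell \to \delta^{-2}$, only finitely many labels occur. We may thus pass to a subsequence along which the set of labels is fixed and
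\begin{equation} \label{eq:subsequence}
	v_{q,\lambda} \to \bar v_{q,\lambda} \;, \qquad W(q) \to \bar W(q) \;.
\end{equation}
All limits $L, \rho \to \infty$ in this section are taken along this subsequence. In the limiting quantities, $q$ is regarded as a point of $2\pi\delta^2 \ZZZ^3$. We set
\begin{equation} \label{eq:Edelta}
	Q^\delta_q(\mu) := \kappa \bar W(q) \sum_\lambda \frac{\lambda \bar v_{q,\lambda}^2}{\lambda^2 + \mu^2} \;, \qquad
	E_\delta := \frac{1}{2\pi} \sum_q \int_0^\infty F \big( Q^\delta_q(\mu) \big) \, \di\mu \;.
\end{equation}

\begin{proposition}[High-density limit in a cell] \label{prop:cell}
For every $\varepsilon > 0$ there are a number $n$, which stays fixed along the subsequence, and $n$-admissible vectors $\xi \in \cH$ such that
\begin{equation}
	\lim_{L, \rho \to \infty} \langle \xi, \HHH \xi \rangle \le E_\delta + \varepsilon \;.
\end{equation}
\end{proposition}

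For the proof we introduce one exactly bosonic mode for each label, with $[c_\alpha, c_\beta^*] = \delta_{\alpha,\beta}$ and vacuum $\Omega_{\B}$, and the Hamiltonian
\begin{equation} \label{eq:HB}
	\HHH_{\B} := \sum_{q,\lambda} \lambda c^*_{q,\lambda} c_{q,\lambda} + \frac{\kappa}{4} \sum_q \bar W(q) \bigg( \Big| \sum_\lambda \bar v_{q,\lambda} (c^*_{q,\lambda} + c_{-q,\lambda}) \Big|^2 - \sum_\lambda \bar v_{q,\lambda}^2 \bigg) \;.
\end{equation}

\subsection{Vacuum Expectation Values}

\begin{lemma}[Convergence to bosons] \label{lem:moments}
For any labels $\alpha_1, \ldots, \alpha_r$, and any choice $\sharp_j$ of a creation or an annihilation operator in each factor,
\begin{equation} \label{eq:moments}
	\lim_{L, \rho \to \infty} \langle \Omega, b^{\sharp_1}_{\alpha_1} \cdots b^{\sharp_r}_{\alpha_r} \Omega \rangle = \bar v_{\alpha_1} \cdots \bar v_{\alpha_r} \langle \Omega_{\B}, c^{\sharp_1}_{\alpha_1} \cdots c^{\sharp_r}_{\alpha_r} \Omega_{\B} \rangle \;.
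\end{equation}
\end{lemma}

\begin{proof}
We have $\kF \ell^{3/2} b_\alpha^* = \di\Gamma(M_\alpha)$, where $M_\alpha$ is a partial isometry from $\CCC^{A_-}$ to $\CCC^{A_+}$. So $\kF^2 \ell^3 [b_\alpha, b_\beta^*] = \di\Gamma([M_\alpha^*, M_\beta])$, and $[M_\alpha^*, M_\beta]$ is block diagonal with norm at most $1$. By~\eqref{eq:dGamma},
\begin{equation} \label{eq:CCR}
	\big\| \big( [b_\alpha, b_\beta^*] - \delta_{\alpha,\beta} v_\alpha^2 \big) \xi \big\| \le 2 \kF^{-2} \| \cN \xi \| \qquad \forall \xi \in \cH \;.
\end{equation}
Let $s_j$ be the norm of $b_\alpha^*$ on the states with $j$ pairs, which is also the norm of $b_\alpha$ on those with $j+1$ pairs, and let $s_{-1} := 0$. From $\| b_\alpha^* \xi \|^2 = \| b_\alpha \xi \|^2 + \langle \xi, [b_\alpha, b_\alpha^*] \xi \rangle$ we get $s_j^2 \le s_{j-1}^2 + C(j+1)$. So every factor in~\eqref{eq:moments} is bounded by $C_r$ on the states with at most $r$ pairs.

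We conclude by induction on $r$, the case $r = 0$ being trivial. If $r \ge 1$ and no annihilation operator occurs, both sides vanish. Otherwise, commute the rightmost annihilation operator to the right until it annihilates $\Omega$. By~\eqref{eq:CCR}, each commutator may be replaced by $\delta_{\alpha,\beta} v_\alpha^2$, with an error of at most $C_r \kF^{-2}$. This expresses the expectation through products of length $r - 2$. The right side of~\eqref{eq:moments} obeys the same recursion, with $\bar v_\alpha$ in place of $v_\alpha$ and no error.
\end{proof}

\subsection{The Bosonic Ground State}

We consider polynomials $G$ in commuting variables indexed by the labels, and assign momentum $q$ to the variable with label $(q, \lambda)$. We write $G(b^*)$ and $G(\bar v c^*)$ for the results of substituting $b_\alpha^*$ and $\bar v_\alpha c_\alpha^*$, respectively.

\begin{lemma}[Polynomial approximate ground state] \label{lem:bosons}
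For every $\varepsilon > 0$ there is a polynomial $G$, all of whose monomials have even degree and total momentum zero, such that $\Phi := G(\bar v c^*) \Omega_{\B}$ is normalized and $\langle \Phi, \HHH_{\B} \Phi \rangle \le E_\delta + \varepsilon$.
\end{lemma}

\begin{proof}
The modes belonging to different sets $\{q, -q\}$ decouple. For one such set, we pass to the modes $(c_{q,\lambda} + c_{-q,\lambda})/\sqrt 2$ and $i(c_{q,\lambda} - c_{-q,\lambda})/\sqrt 2$. We represent them on functions of real variables $x = (x_\lambda)$ and $y = (y_\lambda)$ as $(\lambda x_\lambda + \partial_{x_\lambda})/\sqrt{2\lambda}$ and $(\lambda y_\lambda + \partial_{y_\lambda})/\sqrt{2\lambda}$. Then
\[
	c^*_{\pm q,\lambda} + c_{\mp q,\lambda} = \sqrt\lambda \, (x_\lambda \pm i y_\lambda) \;.
\]
Let $T$ be the diagonal matrix with entries $\lambda$, and let $\tilde v$ be the vector with entries $(\kappa \bar W(q) \lambda)^{1/2} \bar v_{q,\lambda}$. The terms $\pm q$ in~\eqref{eq:HB} add up to the harmonic oscillator
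\begin{equation} \label{eq:oscillator}
	-\frac 12 \Delta_x + \frac 12 x \cdot \big( T^2 + | \tilde v \rangle \langle \tilde v | \big) x - \frac 12 \tr T - \frac{\kappa}{4} \bar W(q) \sum_\lambda \bar v_{q,\lambda}^2
\end{equation}
plus the same operator in $y$. We use $s - t = \frac 1\pi \int_0^\infty \log \frac{s^2 + \mu^2}{t^2 + \mu^2} \, \di\mu$ for $s, t > 0$, and the formula for the determinant of a rank-one perturbation, to obtain
\[
\begin{aligned}
	\frac 12 \tr \Big( \big( T^2 + | \tilde v \rangle \langle \tilde v | \big)^{\frac 12} - T \Big)
	&= \frac{1}{2\pi} \int_0^\infty \log \frac{\det ( T^2 + \mu^2 + | \tilde v \rangle \langle \tilde v | )}{\det ( T^2 + \mu^2 )} \, \di\mu \\
	&= \frac{1}{2\pi} \int_0^\infty \log \big( 1 + Q_q^\delta(\mu) \big) \, \di\mu \;.
\end{aligned}
\]
Also, $\frac{\kappa}{4} \bar W(q) \sum_\lambda \bar v_{q,\lambda}^2 = \frac{1}{2\pi} \int_0^\infty Q_q^\delta(\mu) \, \di\mu$. So~\eqref{eq:oscillator} has lowest eigenvalue $\frac{1}{2\pi} \int_0^\infty F(Q_q^\delta(\mu)) \, \di\mu$, and $\HHH_{\B}$ has lowest eigenvalue $E_\delta$.

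The ground state $\Phi_0$ of $\HHH_{\B}$ is unique. Both $\Phi_0$ and $\Omega_{\B}$ are positive Gaussians, so they are not orthogonal. Now $\HHH_{\B}$ conserves the momentum $\sum_{q,\lambda} q \, c^*_{q,\lambda} c_{q,\lambda}$, the parity of $\cN_{\B} := \sum_\alpha c_\alpha^* c_\alpha$, and $c_\alpha^* c_\alpha$ for each $\alpha$ with $\bar v_\alpha = 0$. Hence $\Phi_0$ is an eigenvector of all these operators, with the same eigenvalues as $\Omega_{\B}$. The normalized projection of $\Phi_0$ onto $\{ \cN_{\B} \le n \}$ is therefore of the form $G(\bar v c^*) \Omega_{\B}$, where the monomials of $G$ have even degree and momentum zero. Its energy tends to $E_\delta$ as $n \to \infty$, because the Gaussian $\Phi_0$ lies in the domain of $\cN_{\B}$ and $\HHH_{\B} (\cN_{\B} + 1)^{-1}$ is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cell}}

\begin{proof}
Take $G$ and $\Phi$ from Lemma~\ref{lem:bosons}, choose $n \ge \deg G$, and set $\tilde\xi := G(b^*) \Omega$. Let $\tilde G$ arise from $G$ by multiplying each monomial by the sum of the energies $\lambda$ of its factors. The first identity in~\eqref{eq:Hb} and its bosonic counterpart give
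\[
	\HHH_0 \tilde\xi = \tilde G(b^*) \Omega \;, \qquad \sum_{q,\lambda} \lambda c^*_{q,\lambda} c_{q,\lambda} \Phi = \tilde G(\bar v c^*) \Omega_{\B} \;.
\]
Together with the second identity in~\eqref{eq:Hb}, this shows that $\| \tilde\xi \|^2$ and $\langle \tilde\xi, \HHH \tilde\xi \rangle$ are linear combinations of a fixed finite collection of the expectation values in~\eqref{eq:moments}. The coefficients converge by~\eqref{eq:kappa} and~\eqref{eq:subsequence}. So Lemma~\ref{lem:moments} yields
\[
	\| \tilde\xi \|^2 \to \| \Phi \|^2 = 1 \;, \qquad \langle \tilde\xi, \HHH \tilde\xi \rangle \to \langle \Phi, \HHH_{\B} \Phi \rangle \le E_\delta + \varepsilon \;.
\]
By the properties of the monomials of $G$, the vector $\xi := \tilde\xi / \| \tilde\xi \|$ is $n$-admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

\begin{proof}
The claim~\eqref{eq:uniform} says that
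\[
	\mathfrak e := \limsup_{L, \rho \to \infty} \frac{E_{\GS} - E_{\FB}}{\hbar L^3}
\]
is at most the constant $e_{\RPA}/\hbar$. Choose a sequence along which the upper limit is attained. For fixed $\delta$, pass to a subsequence as in~\eqref{eq:subsequence}, and insert the vectors of Proposition~\ref{prop:cell} into Proposition~\ref{prop:reduction}. Since $n$ stays fixed,
\[
	\mathfrak e \le \lim_{L, \rho \to \infty} \frac{2 \hbar \kF \langle \xi, \HHH \xi \rangle + C n^2 \hbar^2}{\ell^3} \le 2 \kappa \delta^6 (E_\delta + \varepsilon) \;.
\]
As $\varepsilon > 0$ is arbitrary, $\mathfrak e \le 2\kappa\delta^6 E_\delta$ for every $\delta \in (0, \frac{1}{10})$.

It remains to let $\delta \to 0$. Let $q_\delta(k)$ be the point of $2\pi\delta^2 \ZZZ^3$ whose cube contains $k$, and set $Q_0^\delta := 0$. Each cube has volume $(2\pi)^3 \delta^6$, and $F \le 0$, so~\eqref{eq:Edelta} gives
\begin{equation} \label{eq:beforeFatou}
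	\mathfrak e \le \frac{\kappa}{\pi (2\pi)^3} \int_{|k| < R} \int_0^\infty F \big( Q^\delta_{q_\delta(k)}(\mu) \big) \, \di\mu \, \di k \;.
\end{equation}
Fix $0 < |k| < R$ and $\mu > 0$. Then $q_\delta(k) \to k$, and in particular $0 < |q_\delta(k)| < R$ for small $\delta$. The bounds~\eqref{eq:WV} and~\eqref{eq:counting} are uniform in $L$ and $\rho$, so they also hold for $\bar W$ and $\bar v$, whichever subsequence was chosen. Consequently,
\[
	\lim_{\delta \to 0} Q^\delta_{q_\delta(k)}(\mu) = \frac{\kappa \hat V(k)}{(2\pi)^2} \Big( 1 - \frac{\mu}{|k|} \arctan \frac{|k|}{\mu} \Big) = Q_k^{(0)} \big( \mu / |k| \big) \;.
\]
We apply Fatou's lemma to the non-negative function $-F$ in~\eqref{eq:beforeFatou}, and then substitute $\mu \mapsto |k| \mu$:
\[
	\mathfrak e \le \frac{\kappa}{(2\pi)^3} \int_{|k| < R} \frac{|k|}{\pi} \int_0^\infty F \big( Q_k^{(0)}(\mu) \big) \, \di\mu \, \di k = \frac{e_{\RPA}}{\hbar} \;.
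\]
This proves~\eqref{eq:uniform}. Dividing it by $L^3$ and letting $L \to \infty$ at fixed $\rho \ge K$ gives $e_{\GS} \le e_{\FB} + e_{\RPA} + \varepsilon\hbar$, which is~\eqref{eq:main}.
\end{proof}

\appendix

\section{Counting Particle--Hole Pairs}
\label{sec:counting}

An error of order $\delta$ is acceptable in the numbers $v_{q,\lambda}$ from~\eqref{eq:b}, summed over $\lambda$. It is therefore enough to compare lattice sums with volumes.

\begin{lemma}[Distribution of pair energies] \label{lem:counting}
For $\mu > 0$ and $q \in \Lambda_\ell$ with $0 < |q| \le R$,
\begin{equation} \label{eq:counting}
	\bigg| \sum_\lambda \frac{\lambda v_{q,\lambda}^2}{\lambda^2 + \mu^2} - \frac{1}{(2\pi)^2} \Big( 1 - \frac{\mu}{|q|} \arctan \frac{|q|}{\mu} \Big) \bigg| \le C_\mu \delta \;.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(s) := s/(s^2 + \mu^2)$ is bounded and Lipschitz on $\RRR$. By~\eqref{eq:b}, the sum in~\eqref{eq:counting} equals
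\[
	\Sigma := \frac{1}{\kF^2 \ell^3} \sum_{p \in A_+ \cap (A_- + q)} \varphi \big( \lambda(p) + \lambda(p - q) \big) \;.
\]
For $k$ in the cube of such a $p$, we have $\lambda(p) + \lambda(p - q) = |k| - |k - q| + \cO(\delta)$. By~\eqref{eq:shells}, these cubes lie in the set $D_q := \{ k \in \RRR^3 : |k - q| \le \kF < |k| \}$, which has volume at most $C\kF^2$. Since $|q| \le R$, they cover all points of $D_q$ at distance more than $2\delta$ from the two spheres $|k| = \kF$ and $|k - q| = \kF$. The part of $D_q$ they miss thus has volume at most $C \kF^2 \delta$, and
\[
	\Sigma = \frac{1}{(2\pi)^3 \kF^2} \int_{D_q} \varphi \big( |k| - |k - q| \big) \, \di k + \cO_\mu(\delta) \;.
\]
Write $k = r\omega$ with $|\omega| = 1$. For $\kF < r \le \kF + R$ we have $|k| - |k - q| = q \cdot \omega + \cO(\kF^{-1})$ and $r^2/\kF^2 = 1 + \cO(\kF^{-1})$. In particular, the ray in direction $\omega$ meets $D_q$ in a set of length $\max\{q \cdot \omega, 0\} + \cO(\kF^{-1})$. With $\kF^{-1} \le \delta$, we conclude that
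\[
	\Sigma = \frac{1}{(2\pi)^3} \int_{q \cdot \omega > 0} (q \cdot \omega) \, \varphi(q \cdot \omega) \, \di\omega + \cO_\mu(\delta)
	= \frac{1}{(2\pi)^2} \int_0^1 \frac{|q|^2 t^2}{|q|^2 t^2 + \mu^2} \, \di t + \cO_\mu(\delta) \;.
\]
The last integral equals $1 - \frac{\mu}{|q|} \arctan \frac{|q|}{\mu}$.
\end{proof}

\end{document}
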